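\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
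\numberwithin{equation}{section}
\title{\bf\Large Sharp a priori bounds for singular stochastic porous media equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate solutions of the renormalized porous medium equation with multiplicative noise of parabolic regularity $\alpha-2$, where $\alpha\in(2/3,1)$. The estimates give Besov regularity and modelledness. They hold for every porous medium exponent $M>1$, every order $N\geq0$ of vanishing of the noise coefficient at zero, integrable initial data, and every bounded time interval. Previously such bounds were known for $M$ in a subinterval of $(1,2)$ and $N\geq M+1$. Explicit examples show that our exponents cannot be increased under our hypotheses.

The proof treats each dyadic range of values of the solution in its own space-time scaling, in which the equation is uniformly parabolic and the noise is small.

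\medskip\noindent\textbf{MSC 2020:} 60H17, 35K65, 60L30, 35B45.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider the equation
\begin{equation}\label{eq:spm}
\partial_tu-\nabla\cdot(a(u)\nabla u)=\sigma(u)\xi-\sigma'(u)\sigma(u)C^{a(u)}\quad\text{on }(0,T)\times\T^d,\qquad u(0,\cdot)=u_0,
\end{equation}
where $a(v)$ approximates $M|v|^{M-1}$ and $\xi$ is a smooth approximation of a distribution of parabolic regularity $\alpha-2$. Two difficulties meet here. The diffusion degenerates at $u=0$, and for $\alpha<1$ the product $\sigma(u)\xi$ requires the diverging counterterm $C^{a(u)}$. We take $\alpha\in(2/3,1)$, which covers space white noise on $\T^2$. The aim is to bound $u$ independently of how $a$, $\xi$ and $u_0$ were regularized.

The first bound of this kind is due to Tempelmayr and Weber \cite{TW25}. They assume that $\sigma$ vanishes to order $N$ at zero, that $u_0\in L^p$ for some $p>1$, and that
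\begin{equation}\label{eq:TW}
M<1+\frac{3\alpha-2}{\alpha(2-\alpha)},\qquad N\geq M+1 .
\end{equation}
For short times they then bound $u$ in the parabolic Besov space $B^\alpha_{1,\infty}$, and show that $u$ is modelled to every order below $2\alpha/(1+(M-1)\alpha)$. They expect that neither \eqref{eq:TW} nor the integrability exponent is optimal, and leave larger $M$ to future work \cite[Remarks 1.8 and 1.9]{TW25}. We remove both restrictions in \eqref{eq:TW}, and find the exponent that replaces $\alpha$ when $M$ is large or $N$ is small.

Fix $T>0$ and $C_0\geq1$.

\begin{assumption}[Nonlinearities]\label{ass:non}~
\begin{itemize}
\item[(i)] (qualitative). $a,\sigma\in C^2(\R)$ and $\inf a>0$.
\item[(ii)] (quantitative). $a(0)\leq C_0$ and $\supp\sigma\subseteq[-C_0,C_0]$. There are $M>1$ and $N\geq0$ such that for $v\neq0$, $i=1,2$ and $j=0,1,2$
\[
|v|^{M-1}\leq C_0a(v),\qquad |a^{(i)}(v)|\leq C_0|v|^{M-1-i},\qquad|\sigma^{(j)}(v)|\leq C_0|v|^{N-j}.
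\]
\end{itemize}
\end{assumption}

Every compactly supported $\sigma\in C^2$ is admissible with $N=0$. The bound on $a(0)$ is used tacitly in \cite{TW25}, where $a$ is normalized to be at most $1$ on $\supp\sigma$.

We write $\x=(t,x)$, $\y=(s,y)$, $\z=(r,z)$ and $\|\y\|=(|s|+|y|^2)^{1/2}$. For $\bar a>0$ let $\Psi(\bar a,\cdot)$ be the heat kernel of $\partial_t-\bar a\Delta$. Given counterterms $C_Z^{\bar a}$ and $C_W^{\bar a}$, the model consists of $\xi$ and
\begin{align*}
Y^{\bar a}&=\Psi(\bar a,\cdot)*(\1_{t>0}\,\xi),\\
Z_\x^{\bar a}(\y)&=\big(Y^{\bar a}(\y)-Y^{\bar a}(\x)\big)\xi(\y)-C_Z^{\bar a}(s),\\
W^{\bar a}(\y)&=|\nabla Y^{\bar a}(\y)|^2-C_W^{\bar a}(s).
\end{align*}
Let $\B_\lambda(\x)$ be the set of smooth $\phi$ supported in the parabolic ball $B(\x,\lambda)$ with $|\partial_t^l\partial_x^k\phi|\leq\lambda^{-d-2-2l-|k|}$ for $l+|k|\leq2$.

\begin{assumption}[Noise]\label{ass:noise}~
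\begin{itemize}
\item[(i)] (qualitative). $\xi\colon\R\times\T^d\to\R$ is smooth. The three counterterms are continuous, and so are $\partial_{\bar a}C_Z^{\bar a}$ and $\partial_{\bar a}C_W^{\bar a}$.
\item[(ii)] (quantitative). There is $\eps\geq0$ such that
\begin{equation}\label{eq:model}
\begin{aligned}
|\langle\xi,\phi\rangle|&\leq C_0\lambda^{\alpha-2},&
|\partial_{\bar a}^m(Y^{\bar a}(\y)-Y^{\bar a}(\x))|&\leq C_0\bar a^{-1-\eps-m}\|\y-\x\|^\alpha,\\
|\langle\partial_{\bar a}^mZ^{\bar a}_\x,\phi\rangle|&\leq C_0\bar a^{-1-\eps-m}\lambda^{2\alpha-2},&
|\langle\partial_{\bar a}^mW^{\bar a},\phi\rangle|&\leq C_0\bar a^{-2-2\eps-m}\lambda^{2\alpha-2}
\end{aligned}
\end{equation}
for $\x,\y\in[-2,T+2]\times\R^d$, $\lambda\in(0,1)$, $\phi\in\B_\lambda(\x)$, $\bar a\in a(\supp\sigma)$ and $m=0,1$. Moreover, for some $\mu>0$ we have $\int_0^Tb(t)\,dt\leq C_0$, where
\begin{equation}\label{eq:b}
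b(t)=\sup_{v\neq0}|v|^{\mu-M}\Big(\big|(\sigma'\sigma)(v)\big(C^{a(v)}-C_Z^{a(v)}(t)\big)\big|+\frac{\sigma(v)^2}{|v|}\big|C_Z^{a(v)}(t)-a(v)C_W^{a(v)}(t)\big|\Big).
\end{equation}
\end{itemize}
\end{assumption}

For $\mu=M$ and arbitrarily small $\eps$ these are the bounds of \cite[Assumption 1.2]{TW25}. The condition on $b$ becomes weaker as $\mu$ increases.

\begin{assumption}[Initial condition]\label{ass:init}
$u_0$ is smooth (qualitative), and $\|u_0\|_{L^1(\T^d)}\leq C_0$ (quantitative).
\end{assumption}

Throughout, $u\in C^{1,2}([0,T]\times\T^d)$ is a classical solution of \eqref{eq:spm}. We set $\delta_\y u(\x)=u(\x+\y)-u(\x)$, and $D_\y$ is the set of $\x$ such that both $\x$ and $\x+\y$ lie in $[0,T]\times\T^d$.

\begin{theorem}[Regularity]\label{thm:reg}
Let $\alpha\in(2/3,1)$ and let Assumptions \ref{ass:non}--\ref{ass:init} hold with
\begin{equation}\label{eq:mu}
\mu\geq\begin{cases}M&\text{in general},\\ M-1&\text{if }u>0,\end{cases}
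\qquad\qquad\theta:=\frac{\mu\alpha}{2}-(M-N)-(M-1)\eps>0 .
\end{equation}
Then for $\|\y\|\leq1$
\[
\|\delta_\y u\|_{L^1(D_\y)}\lesssim\|\y\|^{\min\{\alpha,\,2/\mu\}} .
\]
If in addition $|u_0|\leq C_0$, then for every $q\in[1,\infty)$ with $q\neq\mu$
\[
\|\delta_\y u\|_{L^q(D_\y)}\lesssim\|\y\|^{\min\{\alpha,\,2/\mu,\,2/q\}} .
\]
The constants depend only on $d,T,\alpha,M,N,\mu,\eps,C_0$ (the \emph{data}) and on $q$.
\end{theorem}

For any $M$ and $N$, condition \eqref{eq:mu} holds once $\mu$ is large enough. For the higher order statement, define
\begin{align}
\nu(\x)&=\nabla u(\x)-\sigma(v)\nabla Y^{\bar a}(\x),\label{eq:nu}\\
R_\y[F](\x)&=F(u(\x+\y))-F(v)-F'(v)\big(\sigma(v)\,\delta_\y Y^{\bar a}(\x)+\nu(\x)\cdot y\big),\label{eq:R}
\end{align}
where $v=u(\x)$ and $\bar a=a(v)$ are frozen.

\begin{theorem}[Modelledness]\label{thm:mod}
Let Assumptions \ref{ass:non}--\ref{ass:init} and \eqref{eq:mu} hold, and let $p>0$. Let $F\in C(\R)\cap C^3(\R\setminus\{0\})$ satisfy
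\[
|v|^{j-1}|F^{(j)}(v)|\leq C_0\min\{|v|,1\}^{p-1}\qquad(j=1,2,3),
\]
and put $F'(0):=0$. If $p>\mu/2$, then for $\|\y\|\leq1$
\[
\|R_\y[F]\|_{L^1(D_\y)}\lesssim\|\y\|^{\min\{2\alpha,\,2p/\mu\}} .
\]
If $\alpha\mu/2<p<\mu/2$, the same holds with $\nu(\x)\cdot y$ deleted from \eqref{eq:R}. The constant depends only on the data and $p$.
\end{theorem}

For $F(v)=v$ and $p=1$ the convention on $F'(0)$ plays no role. Indeed, $1>\alpha\mu/2$ forces $N>0$ and hence $\sigma(0)=0$, and $\nabla u=0$ almost everywhere on $\{u=0\}$.

\begin{theorem}[Optimality]\label{thm:opt}
Fix $d,T,\alpha,M,N$ and $q\in[1,\infty)$. In each case below there is a sequence of solutions $0<u\leq3$ and of shifts $\y\to0$ such that Assumptions \ref{ass:non}--\ref{ass:init} hold with $\eps=0$ and a fixed $C_0$, and
$\|\delta_\y u\|_{L^q(D_\y)}\gtrsim\|\y\|^\gamma$.
\begin{itemize}
\item[(i)] $\gamma=2/\mu$, for any given $\mu>0$ in \eqref{eq:b}.
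\item[(ii)] $\gamma=\alpha$, or $\gamma=\alpha/(M-N)$ if $N<M$, for any given $\mu\geq M-1$ in \eqref{eq:b}.
\item[(iii)] $\gamma=2/q$, or $\gamma=2/(M-1)$, with $\sigma=0$.
\end{itemize}
Likewise, neither $2p/\mu$ nor $2\alpha$ can be increased in Theorem \ref{thm:mod}.
\end{theorem}

In the setting of \cite{TW25}, that is $\mu=M$ and $N\geq M+1$, these results say the following.
\begin{itemize}
\item The bound in $B^\alpha_{1,\infty}$ holds \emph{if and only if} $M\leq2/\alpha$. For larger $M$ the regularity is exactly $2/M$.
\item For $M<2$, the solution is modelled to order $\min\{2\alpha,2/M\}$, which is strictly larger than $2\alpha/(1+(M-1)\alpha)$.
\item For bounded $u_0$ and every $M>1$, the function $|u|^{M-1}u$ is modelled to order $2\alpha$. Modelledness of this function beyond order $2-\alpha$ was proposed in \cite[Remark 1.9]{TW25}.
\end{itemize}
All three statements remain true for $N>M(1-\alpha/2)$ and small $\eps$.

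\begin{remark}[Limitations]
Theorem \ref{thm:reg} makes the regularized solutions relatively compact in $L^1$, but we do not prove that the limit is unique. We keep the hypotheses $\alpha>2/3$ and compact support of $\sigma$ from \cite{TW25}, and we do not treat $q=\mu$. By Theorem \ref{thm:opt}(ii) and (iii), the conditions $\mu\geq2(M-N)/\alpha$ and $\mu\geq M-1$ cannot be dropped whenever $2/\mu$ is the active exponent. The example in (i) exploits the freedom that \eqref{eq:b} leaves in the choice of $C^{\bar a}$. If the condition on $b$ holds with some $\mu\in[M-1,M)$, we do not know whether sign-changing solutions enjoy the improved exponent, even for $\sigma=0$.
\end{remark}

\subsection{Strategy of the proof}

\noindent\textbf{Intrinsic scales.}
Where $|u|\sim h\ll1$, the diffusivity is $h^{M-1}$. We measure time there in units of $\tau_h\sim h^{1+\mu-M}$ and space in units of $\ell_h\sim h^{\mu/2}$. The rescaled equation is uniformly parabolic, and the rescaled noise has size $h^\theta$. The lower bound on $\mu$ ensures that the rescaled energy dissipation at this level is bounded.

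\medskip\noindent\textbf{Buckling level by level.}
In \cite{TW25}, small and large values of $u$ are first combined by interpolation. The resulting modelledness of $u$ is then fed back into the singular products, so its order has to exceed $2-\alpha$. This restricts $M$. We close the estimates before combining levels. Each dyadic truncation of $u$ is modelled to order $2\alpha>2-\alpha$, whatever $M$ is, and the products at one level involve only the adjacent truncations.

\medskip\noindent\textbf{Reconstruction with velocity-dependent test functions.}
The right hand side of the kinetic equation is viewed as a distribution with values in the dual of $C^2$. One reconstruction argument then handles both the energy inequality and the heat kernels composed with $u$.

\medskip\noindent\textbf{Summation.}
For a shift $\y$, the levels $h<\|\y\|^{2/\mu}$ contribute at most their amplitude. The other levels contribute geometric series.

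\subsection{Examples}

\begin{example}[Porous medium equation]\label{ex:pm}
Let $\mathfrak a$ be smooth, positive, constant near $0$, and equal to $M|v|^{M-1}$ for $|v|\geq1/2$. Then $a(v)=h^{M-1}\mathfrak a(v/h)$ satisfies Assumption \ref{ass:non} uniformly in $h\in(0,1]$.
\end{example}

\begin{example}[White and coloured noise]
Suppose that for some $c\in L^1(0,T)$
\begin{equation}\label{eq:nat}
|C^{\bar a}-C_Z^{\bar a}(t)|+|C_Z^{\bar a}(t)-\bar aC_W^{\bar a}(t)|\leq\bar a^{-1-\eps}c(t).
\end{equation}
Then $b(t)\lesssim c(t)\sup_{|v|\leq C_0}|v|^{\mu-2(M-N)-(M-1)\eps}$, and this exponent is positive whenever $\theta>0$. So the condition on $b$ is automatic.

For space white noise on $\T^2$, the bounds \eqref{eq:model} with any $\alpha<1$ and $\eps>0$ are given in \cite[Example 1.11]{TW25}. There the left hand side of \eqref{eq:nat} is at most a multiple of
\[
t+\sum_{k\neq0}\frac{e^{-\bar a|k|^2t}}{\bar a|k|^2}\lesssim\bar a^{-1}(\bar at)^{-\eps}.
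\]
Hence for all $M>1$ and $N\geq0$ we obtain every regularity below
\[
\min\Big\{1,\ \frac2M,\ \frac1{(M-N)_+}\Big\},
\]
and $2/M$ improves to $2/(M-1)$ for positive solutions. The coloured noise of \cite[Example 1.12]{TW25} satisfies \eqref{eq:nat} as well, with $c(t)\sim t^{-1/2}$.
\end{example}

\subsection{Related literature}

The closest work is \cite{TW25}. From it we take the setting, the local descriptions of the singular products, the cancellation between $C_Z$ and $C_W$, and the idea of an energy inequality for $\nu$. None of its estimates is used in our proofs.

The kinetic formulation goes back to \cite{LPT94}. For the deterministic porous medium equation, regularity up to $2/(M+1)$ was shown in \cite{Ebm05,TT07}, and up to $2/M$ in \cite{Ges21}. Time regularity, $L^1$ data and the order $2p/M$ for powers of $u$ are treated in \cite{GST20}. The paper \cite{Ges21} also covers linear multiplicative space white noise in $d=1$ for $M<2$, where no renormalization is needed. It\^o calculus yields optimal regularity for spatially coloured noise \cite{BGW22}. It also yields martingale solutions for space-time white noise in $d=1$, with spatial regularity below $1/(M+1)$ and without vanishing of $\sigma$ \cite{DGG21}. Non-degenerate quasilinear singular equations are solved in \cite{OW19,FG19,BDH19,GH19}, among others.

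Scaling space-time according to the size of the solution is classical for degenerate equations \cite{DiB93}. Our reconstruction argument adapts the semigroup proof of Hairer's theorem \cite{Hai14} in \cite{OW19}, with the compactly supported mollifier of \cite{MW20}. For reconstruction in Besov spaces see \cite{HL17}.

\subsection{Notation}

Functions on $\T^d$ are identified with periodic functions. Pairings and convolutions are taken over $\R\times\R^d$, and $\|\cdot\|_q$ is the norm of $L^q(\R\times\T^d)$. The measure of a set $A$ is $|A|$, and $\fint$ denotes an average. A derivative $\partial=\partial_t^l\partial_x^k$ has order $|\partial|=2l+|k|$. Constants in $\lesssim$ and $\sim$ depend only on the data, and on $p$ or $q$ where these occur. We extend $u$ and $\nu$ by zero to times outside $[0,T]$, and use \eqref{eq:R} for all $\x\in\R\times\T^d$.

\section{Splitting into dyadic velocities}\label{sec:split}

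A \emph{level} is a number $h\in2^{\mathbb Z}$. Put $I=\{\frac12\leq|v|\leq2\}$ and $I^*=\{\frac14\leq|v|\leq4\}$. Let $\V$ be the space of $f\in C^2(\R)$ supported in $I$, with the $C^2$ norm, and write $\I_hf(v)=\int_0^vf(v'/h)\,dv'$. Fix a smooth even $\psi\geq0$ supported in $I$ with $\sum_h\psi(v/h)=1$ for $v\neq0$, and set
\[
g_h=\I_h\psi,\qquad G=g_{1/2}+g_1+g_2 .
\]
Then $\sum_hg_h(v)=v$ and $\1_I\leq G'\leq\1_{I^*}$.

Let $h_*$ be the smallest level with $h_*\geq8C_0$, so that $\sigma$ vanishes on $hI^*$ for $h\geq h_*$. Let $M'=\min\{M,2\}$ and let $\tau_0\in(0,1)$ be a small parameter. Define
\begin{gather*}
\bar a_h=a(0)+h^{M-1},\qquad
\tau_h=\begin{cases}\tau_0(h/h_*)^{1+\mu-M}&h\leq h_*,\\ \tau_0(h/h_*)^{1-M'}&h\geq h_*,\end{cases}\qquad
\ell_h=(\bar a_h\tau_h)^{1/2},\\
\|\y\|_h=\big(|s|/\tau_h+|y|^2/\ell_h^2\big)^{1/2},\qquad
\kappa_h=\1_{h<h_*}\,h^{N-1}\bar a_h^{-1-\eps}\ell_h^\alpha .
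\end{gather*}
Until $\tau_0$ is fixed in the proof of Proposition \ref{prop:closed}, no implicit constant depends on it.

Assumption \ref{ass:non} gives $|a(v)-a(0)|\lesssim|v|^{M-1}\lesssim a(v)$, so $a\sim\bar a_h$ on $hI^*$. We have $\tau_h\leq\tau_0$, and the scales of adjacent levels are comparable. Since $\bar a_h\geq h^{M-1}$,
\begin{equation}\label{eq:kappa}
\kappa_h\leq h^{N-1}\bar a_h^{\alpha/2-1-\eps}\tau_h^{\alpha/2}\lesssim\tau_0^{\alpha/2}h^\theta\qquad(h<h_*).
\end{equation}
In particular we may assume $\kappa_h\leq1$.

The quantities to be estimated are
\begin{align*}
E_h&=(\ell_h/h)^2\,\|\1_{hI}(u)\nu\|_2^2,\\
X_h&=\sup_{\y\neq0,\ |s|\leq1}\Big(\frac{\|R_\y[g_h]\|_1}{h\,\|\y\|_h^{2\alpha}}+\frac{\ell_h\|\delta_\y(g_h'(u)\nu)\|_1}{h\,\|\y\|_h^{2\alpha-1}}\Big).
\end{align*}
They enter the right hand sides through
\begin{align*}
\Lambda_h&=1+\sum_{h'\in\{h/2,h,2h\}}(X_{h'}+E_{h'}),\\
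S_h&=E_h+\1_{h<h_*}+\big|\{|u|\geq h/2\}\big|+\tau_h\sup_t\big|\{|u(t,\cdot)|\geq h/2\}\big| .
\end{align*}

These quantities are finite. More precisely, for a constant $C_u$ that may depend on the regularization and on $\tau_0$,
\begin{equation}\label{eq:qual}
X_h+E_h\leq C_uh^{-2}\qquad(h\leq h_*).
\end{equation}
On $D_\y$ this follows from Taylor's formula, because $u\in C^{1,2}$, $Y^{\bar a}$ is smooth for $t\geq0$, $|g_h''|\lesssim h^{-1}$ and $\|\y\|\lesssim\|\y\|_h$. Outside $D_\y$ the integrands are supported in a set of measure at most $2|s|$.

\begin{proposition}[Single level]\label{prop:level}
Let $\|f\|_\V\leq1$, $|s|\leq1$ and $\lambda=\|\y\|_h$. Then
\begin{align}
h^{-1}\|R_\y[\I_hf]\|_1&\lesssim\begin{cases}S_h\lambda^{1+\alpha}+\kappa_h\Lambda_h\lambda^{2\alpha}&\lambda\leq1,\\ S_h\lambda&\lambda\geq1,\end{cases}\label{eq:level1}\\
X_h&\lesssim S_h+\kappa_h\Lambda_h,\label{eq:level2}
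\end{align}
and for $q\in(2,\infty)$ and $\lambda\leq1$
\begin{equation}\label{eq:level3}
h^{-1}\|\delta_\y g_h(u)\|_q\lesssim\kappa_h\lambda^\alpha+(1+S_h+\kappa_h\Lambda_h)^{1/q}\lambda^{2/q}.
\end{equation}
\end{proposition}

\begin{proposition}[Energy]\label{prop:energy}
We have $\sup_t\|u(t,\cdot)\|_{L^1}\lesssim1$, and $E_h\lesssim\tau_h/h$ for $h\geq h_*$. For $h<h_*$,
\[
E_h\lesssim1+\tau_0^{\alpha/2}\sup_{h'}\Lambda_{h'},
\]
where the supremum is over $h/4\leq h'<h_*$ if $\mu\geq M$, and over all $h'<h_*$ if $\mu<M$.
\end{proposition}

These two propositions are proved in Sections \ref{sec:unit} and \ref{sec:energy}. Together they yield the following.

\begin{proposition}[Closed estimate]\label{prop:closed}
There is $\tau_0$, depending only on the data, such that $X_h+E_h\lesssim1$ for $h\leq h_*$, and $S_h\lesssim\tau_h/h$ for $h>h_*$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:closed} (Closed estimate)}

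\textbf{Step 1} (small levels). For $h\leq h_*$ we have $S_h\lesssim1+E_h$.

Suppose first that $\mu\geq M$, and put $A(h)=\max_{h\leq h'\leq h_*}(X_{h'}+E_{h'})$. By \eqref{eq:kappa}, \eqref{eq:level2} and Proposition \ref{prop:energy},
\[
A(h)\leq C_1+C_1\tau_0^{\alpha/2}A(h/8),
\]
where $C_1$ depends only on the data. Choose $\tau_0$ with $C_1\tau_0^{\alpha/2}\leq1/128$. Iterating $j$ times and using \eqref{eq:qual} gives $A(h)\leq2C_1+128^{-j}64^jC_uh^{-2}$. Now let $j\to\infty$.

If $\mu<M$, then $u>0$, so $u$ has a positive minimum on $[0,T]\times\T^d$. For $2h$ below this minimum, $E_h=0$ and $g_h(u)$ is a multiple of $h\1_{[0,T]}(t)$, whence $X_h\lesssim1$. Thus $A=\sup_{h\leq h_*}(X_h+E_h)$ is finite. As before $A\leq C_1+C_1\tau_0^{\alpha/2}A$, and so $A\leq2C_1$.

From now on $\tau_0$ is fixed and counts among the data.

\textbf{Step 2} (large levels). For $h\geq h_*$ we have $\nu=\nabla u$ on $\{u\in hI\}$. Proposition \ref{prop:energy} therefore gives $\|\nabla g_h(u)\|_2^2\lesssim h/\bar a_h\leq h^{2-M}$. By Poincar\'e's inequality and $|g_h(u)|\leq|u|$, we get $\|g_h(u)\|_2^2\lesssim h^{2-M}+1$.

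Since $|g_h(v)|\sim h$ for $|v|\geq2h$, it follows that $|\{|u|\geq2h\}|\lesssim h^{-M'}$. Hence $|\{|u|\geq h/2\}|\lesssim h^{-M'}\sim\tau_h/h$ for $h\geq4h_*$, and this is trivial for $h=2h_*$. The other terms of $S_h$ are bounded by Proposition \ref{prop:energy} and Chebyshev's inequality.\qed

\subsection{Renormalized kinetic formulation}

Let $f\in C^2(\R)$ and $\x\in[0,T]\times\R^d$, and abbreviate $v=u(\x)$, $\bar a=a(v)$. Define
\begin{align*}
P_\x[f](\z)&=(f\sigma)(v)\,\xi(\z)+(f\sigma)'(v)\big(\sigma(v)Z_\x^{\bar a}(\z)+\nu(\x)\cdot(z-x)\,\xi(\z)\big)\\
&\quad-(f'a\sigma)(v)\big(\sigma(v)W^{\bar a}(\z)+2\nu(\x)\cdot\nabla Y^{\bar a}(\z)\big),\\
\Err[f](\x)&=(f\sigma'\sigma)(v)\big(C_Z^{\bar a}(t)-C^{\bar a}\big)+(f'\sigma^2)(v)\big(C_Z^{\bar a}(t)-\bar aC_W^{\bar a}(t)\big).
\end{align*}
Both are set to zero for $t\notin[0,T]$. Write $P[f](\x)=P_\x[f](\x)$ for the diagonal.

We have $Z^{\bar a}_\x(\x)=-C_Z^{\bar a}(t)$ and $|\nabla u|^2=|\nu|^2+2\sigma\nu\cdot\nabla Y^{\bar a}+\sigma^2|\nabla Y^{\bar a}|^2$. Inserting these gives the pointwise identity
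\begin{equation}\label{eq:diag}
f(u)\big(\sigma(u)\xi-(\sigma'\sigma)(u)C^{a(u)}\big)-(f'a)(u)|\nabla u|^2=P[f]+\Err[f]-(f'a)(u)|\nu|^2 .
\end{equation}

Let $\phi(\z,v)$ be smooth and compactly supported in $\z\in(0,T)\times\R^d$, and $C^2$ in $v$. Write $\langle P,\phi\rangle=\int P[\phi(\z,\cdot)](\z)\,d\z$, and likewise for $\Err$. Integration by parts gives
\[
\int d\z\int_0^{u(\z)}\!dv\,(-\partial_r-a(v)\Delta)\phi=\int d\z\,\big(\phi(\z,u)\,\partial_ru+a(u)(\nabla_z\phi)(\z,u)\cdot\nabla u\big).
\]
Substitute $(\nabla_z\phi)(\z,u)=\nabla[\phi(\z,u)]-\partial_v\phi(\z,u)\nabla u$, integrate by parts again, and use \eqref{eq:spm} and \eqref{eq:diag}. This yields
\begin{equation}\label{eq:kin}
\int d\z\int_0^{u(\z)}\!dv\,(-\partial_r-a(v)\Delta)\phi=\langle P+\Err,\phi\rangle-\int d\z\,\partial_v\phi(\z,u)\,a(u)|\nu|^2 .
\end{equation}

\section{Reconstruction and integration at a single level}\label{sec:unit}

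Fix a level $h$, and write $\kappa,\Lambda,S$ for $\kappa_h,\Lambda_h,S_h$. We use the variables $(t/\tau_h,x/\ell_h)$, $v/h$ and $\bar a/\bar a_h$, and we multiply the objects of the problem by the following factors:
\[
\begin{array}{c|c|c|c|c|c|c|c}
u&a&\sigma&\xi&Y&Z,\ C_Z,\ C&W,\ C_W&\nu\\ \hline
h^{-1}&\bar a_h^{-1}&h^{-N}&h^{N-1}\tau_h&h^{N-1}&h^{2N-2}\tau_h&h^{2N-2}\ell_h^2&\ell_h/h
\end{array}
\]
\emph{In this section all symbols denote the rescaled objects.} They satisfy \eqref{eq:spm}, \eqref{eq:nu}, \eqref{eq:kin} and the definitions of $Y,Z,W$, now on the time interval $[0,T_h]$ with $T_h=T/\tau_h$. The norm $\|\y\|_h$ becomes $\|\y\|$, and $h^{-1}R_\y[\I_hf]$ becomes $R_\y[\I_1f]$. The rescaled $P[f]$ and $\Err[f]$ are $\tau_h/h$ times the original $P[f(\cdot/h)]$ and $\Err[f(\cdot/h)]$.

The norms $\|\cdot\|_q$ refer to the image of the original Lebesgue measure. They are thus translation invariant and unaffected by the change of variables, and the time slab $[0,T_h]$ still has measure $T$.

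On $I^*$ we now have $a\sim1$, and $a$ and $\sigma$ are bounded together with two derivatives. If $h\geq h_*$, then $\sigma=0$ on $I^*$. In that case $P$, $\Err$ and every other term containing the noise vanish, and all estimates after Lemma \ref{lem:model} hold with $\kappa=0$.

\subsection{The rescaled model}

\begin{lemma}\label{lem:model}
Let $h<h_*$, $\bar a\in a(I^*\cap\supp\sigma)$ and $m=0,1$. Let $t$ be within $1/\tau_h$ of $[0,T_h]$, $|s|\leq1/\tau_h$, $\lambda\leq4$ and $\phi\in\B_\lambda(\x)$. Then
\begin{gather*}
|\partial_{\bar a}^m\delta_\y Y^{\bar a}(\x)|\lesssim\kappa\|\y\|^\alpha,\qquad|\langle\xi,\phi\rangle|\lesssim\kappa\lambda^{\alpha-2},\\
|\langle\partial_{\bar a}^mZ^{\bar a}_\x,\phi\rangle|+|\langle\partial_{\bar a}^mW^{\bar a},\phi\rangle|\lesssim\kappa^2\lambda^{2\alpha-2}.
\end{gather*}
Moreover, the function $\|\Err\|_{\V^*}=\sup_{\|f\|_\V\leq1}|\Err[f]|$ has $L^1$ norm $\lesssim1$.
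\end{lemma}

\begin{proof}
The first bound is Lemma \ref{lem:Y} after rescaling.

For the next three we return to the original variables and put $\varrho=\ell_h\lambda$. Since $\bar a_h\lesssim1$, we have $2\varrho<1$ for small $\tau_0$. The test function has spatial scale $\varrho$ and time scale $\varrho^2/\bar a_h$. A partition of unity in time at scale $\varrho^2$ writes it as $\bar a_h\sum_i\phi_i$, with $\lesssim1/\bar a_h$ terms $\phi_i\in C\B_{2\varrho}(\x_i)$. Here $\x_i=(t_i,x)$ and $|t_i-t|\leq\varrho^2/\bar a_h$.

Apply \eqref{eq:model} to each $\phi_i$. For $Z$ use
\[
Z^{\bar a}_\x=Z^{\bar a}_{\x_i}+\big(Y^{\bar a}(\x_i)-Y^{\bar a}(\x)\big)\xi,
\]
where by Lemma \ref{lem:Y} the $m$-th $\bar a$-derivative of the bracket is $\lesssim\bar a_h^{-1-\eps-m}\varrho^\alpha$. Including the factors from the table, we obtain for $\xi$, $Z$ and $W$ the bounds
\[
h^{N-1}\tau_h\varrho^{\alpha-2},\qquad h^{2N-2}\tau_h\bar a_h^{-1-\eps}\varrho^{2\alpha-2},\qquad h^{2N-2}\ell_h^2\bar a_h^{-2-2\eps}\varrho^{2\alpha-2}.
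\]
Because $\tau_h=\ell_h^2/\bar a_h$ and $\bar a_h\lesssim1$, these are as claimed.

Finally, \eqref{eq:b} gives $\|\Err\|_{\V^*}\lesssim(\tau_h/h)h^{M-\mu}b\lesssim b$.
\end{proof}

Put $w=G(u)$ and $\hat\nu=G'(u)\nu$. Since $R_\y$ is linear and adjacent scales are comparable, the definition of $\Lambda$ gives, for $\|\y\|\leq4$,
\begin{equation}\label{eq:Lam}
\|R_\y[G]\|_1\lesssim\Lambda\|\y\|^{2\alpha},\qquad\|\delta_\y\hat\nu\|_1\lesssim\Lambda\|\y\|^{2\alpha-1},\qquad\|\hat\nu\|_1+\|\hat\nu\|_2^2\lesssim\Lambda .
\end{equation}
We also record that a Lipschitz function $c$ supported in $I$ satisfies $|c'|\leq\operatorname{Lip}(c)\,G'$, so that
\begin{equation}\label{eq:lip}
|c(u(\x+\y))-c(u(\x))|\leq\operatorname{Lip}(c)\,|\delta_\y w(\x)| .
\end{equation}

\begin{lemma}\label{lem:comp}
For $\|\y\|\leq4$ we have $\|\delta_\y w\|_1\lesssim\Lambda\|\y\|^\alpha$ and $\|\delta_\y w\|_2^2\lesssim\Lambda\|\y\|^{2\alpha}$. For $F\in\V$ we have pointwise
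\[
|R_\y[F]|\lesssim\|F\|_\V\big(|R_\y[G]|+|\delta_\y w|^2\big).
\]
\end{lemma}

\begin{proof}
Write $\delta_\y w=R_\y[G]+J$. By Lemma \ref{lem:model}, $|J|\lesssim\1_{I^*}(u)\|\y\|^\alpha+|\hat\nu|\|\y\|$. Together with \eqref{eq:Lam} this gives the $L^1$ bound. As $w$ is bounded, distinguishing the cases $|R_\y[G]|\geq|J|$ and $|R_\y[G]|<|J|$ shows that $|\delta_\y w|^2\lesssim|R_\y[G]|+|J|^2$. This gives the $L^2$ bound.

The function $G$ is nondecreasing and acts as a translation on each component of $I$. Hence $F=\hat F\circ G$ for some $\hat F$ with the same $C^2$ norm as $F$. Taylor's formula gives $R_\y[F]=\hat F'(w)R_\y[G]+O(\|F\|_\V|\delta_\y w|^2)$.
\end{proof}

\subsection{Reconstruction}

\begin{lemma}[Coherence]\label{lem:coh}
Let $\|f\|_\V\leq1$, $\|\y\|\leq\lambda\leq1$ and $\phi\in\B_\lambda(\x)$. Then
\begin{align}
|\langle P_\x[f]-(f\sigma)(u(\x))\xi,\phi\rangle|&\lesssim\kappa\1_I(u(\x))\big(\lambda^{2\alpha-2}+\lambda^{\alpha-1}|\nu(\x)|\big),\label{eq:coh1}\\
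|\langle P_{\x+\y}[f]-P_\x[f],\phi\rangle|&\lesssim\kappa\,\Omega_{\lambda,\y}(\x),\label{eq:coh2}
\end{align}
where $\Omega_{\lambda,\y}$ does not depend on $f$ or $\phi$, and $\|\Omega_{\lambda,\y}\|_1\lesssim\Lambda\lambda^{3\alpha-2}$.
\end{lemma}

\begin{proof}
We may assume that $u(\x)\in I$ or $u(\x')\in I$, where $\x'=\x+\y$. Define
\begin{align*}
A(v)&=(f\sigma)'(v)\sigma(v)\langle Z_{\x'}^{a(v)},\phi\rangle-(f'a\sigma^2)(v)\langle W^{a(v)},\phi\rangle,\\
B(v)&=(f\sigma)'(v)\langle(\cdot-x')\xi,\phi\rangle-2(f'a\sigma)(v)\langle\nabla Y^{a(v)},\phi\rangle .
\end{align*}
Both functions are supported in $I$. Note that $\phi\in C\B_{2\lambda}(\x')$, that $(\cdot-x')\phi\in C\lambda\B_{2\lambda}(\x')$, and that $\langle\nabla Y,\phi\rangle=-\langle Y-Y(\x),\nabla\phi\rangle$. Lemma \ref{lem:model} thus yields
\[
|A|+|A'|\lesssim\kappa\lambda^{2\alpha-2},\qquad|B|+|B'|\lesssim\kappa\lambda^{\alpha-1}.
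\]
Taking $\y=0$ proves \eqref{eq:coh1}.

Next use $Z^{\bar a}_\x=Z^{\bar a}_{\x'}+\delta_\y Y^{\bar a}(\x)\,\xi$ and $(z-x)\xi=(z-x')\xi+y\xi$, together with $\nu=\hat\nu$ on $\{u\in I\}$. With $v=u(\x)$ and $v'=u(\x')$ we get
\begin{align*}
\langle P_{\x'}[f]-P_\x[f],\phi\rangle&=R_\y[f\sigma](\x)\langle\xi,\phi\rangle+A(v')-A(v)\\
&\quad+\delta_\y\hat\nu(\x)\cdot B(v')+\hat\nu(\x)\cdot\big(B(v')-B(v)\big).
\end{align*}
By Lemma \ref{lem:comp} and \eqref{eq:lip}, the bound \eqref{eq:coh2} holds with
\[
\Omega_{\lambda,\y}=\lambda^{\alpha-2}\big(|R_\y[G]|+|\delta_\y w|^2\big)+\lambda^{2\alpha-2}|\delta_\y w|+\lambda^{\alpha-1}\big(|\delta_\y\hat\nu|+|\hat\nu||\delta_\y w|\big).
\]
Its $L^1$ norm is bounded by \eqref{eq:Lam}, Lemma \ref{lem:comp} and the Cauchy--Schwarz inequality.
\end{proof}

Let $\B_\lambda(\x;\V)$ be defined like $\B_\lambda(\x)$, for functions with values in $\V$.

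\begin{proposition}[Reconstruction]\label{prop:rec}
For $\|f\|_\V\leq1$, the integral of $P[f]$ with respect to the measure defining $\|\cdot\|_1$ satisfies
\begin{equation}\label{eq:rec1}
\Big|\int P[f]\Big|\lesssim\kappa\Lambda .
\end{equation}
Furthermore, there is a function $\ee\geq0$ with $\|\ee\|_1\lesssim\kappa\Lambda$ and the following property. For $\lambda=2^{-n}\leq1$ and $\phi\in\B_{2\lambda}(\x;\V)$,
\begin{equation}\label{eq:rec2}
\big|\langle P,\phi\rangle-\sigma(u(\x))\langle\xi,\phi(\cdot,u(\x))\rangle\big|\lesssim\fint_{B(\x,3\lambda)}\big(\ee+\kappa\lambda^{\alpha-2}d_\x\big),
\end{equation}
where $d_\x=|w-w(\x)|+\1_I(u)(\lambda^\alpha+\lambda|\nu|)$.
\end{proposition}

\begin{proof}
\textbf{Step 1} (telescoping). Let $\eta_0\geq0$ be smooth and even, with integral one and support in $B(0,1/2)$. Let $\eta_m$ be its parabolic rescaling by $2^{-m}$, again of integral one. Put $\rho_m=\eta_m*\eta_{m+1}*\cdots$. Then $\rho_m\in C\B_{2^{-m}}(0)$ and $\rho_m=\eta_m*\rho_{m+1}$.

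Define $Q_m(\z)\in\V^*$ by $Q_m(\z)[f]=\langle P_\z[f],\rho_m(\cdot-\z)\rangle$. Since $P_\z[f]$ is continuous, $Q_m(\z)[f]\to P[f](\z)$ boundedly as $m\to\infty$. Set $\ee_m=\eta_m*Q_{m+1}-Q_m$. Then
\[
\ee_m(\z)[f]=\int d\y\,\eta_m(\y)\big\langle P_{\z+\y}[f]-P_\z[f],\rho_{m+1}(\cdot-\z-\y)\big\rangle .
\]
By \eqref{eq:coh2}, the function $\|\ee_m\|_{\V^*}$ has $L^1$ norm $\lesssim\kappa\Lambda2^{-m(3\alpha-2)}$. As $\alpha>2/3$, the sum $\ee=\sum_{m\geq0}\|\ee_m\|_{\V^*}$ satisfies $\|\ee\|_1\lesssim\kappa\Lambda$.

Convolution with $\eta_m$ preserves integrals, so $\int P[f]=\int Q_0[f]+\sum_m\int\ee_m[f]$. By \eqref{eq:coh1} we have $|Q_0[f]|\lesssim\kappa\1_I(u)(1+|\nu|)$, and \eqref{eq:rec1} follows.

\textbf{Step 2} (local estimate). Let $\bar Q_m(\z)[f]=(f\sigma)(u(\x))\,(\rho_m*\xi)(\z)$, so that $\bar Q_m=\eta_m*\bar Q_{m+1}$. By telescoping, the difference in \eqref{eq:rec2} equals
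\[
\langle Q_n-\bar Q_n,\phi\rangle+\sum_{m\geq n}\Big(\langle Q_{m+1}-\bar Q_{m+1},\phi-\eta_m*\phi\rangle+\langle\ee_m,\phi\rangle\Big).
\]
For $m\geq n$, \eqref{eq:coh1} and \eqref{eq:lip} give $\|Q_m-\bar Q_m\|_{\V^*}\lesssim\kappa2^{m(2-\alpha)}d_\x$ on $B(\x,3\lambda)$. Since $\eta_m$ is even, Taylor's formula gives
\[
\|\phi-\eta_m*\phi\|_\V\lesssim\lambda^{-d-4}\,4^{-m}\,\1_{B(\x,3\lambda)}.
\]
The claim follows from $\sum_{m\geq n}2^{-m\alpha}\lesssim\lambda^\alpha$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:level} (Single level)}

Let $g=\I_1f$ and $H(v,\cdot)=(f\sigma)(v)Y^{a(v)}$. By \eqref{eq:nu}, $R_\y[g](\x)$ is the Taylor remainder $U(\x+\y)-U(\x)-\nabla U(\x)\cdot y$ of the function $U=g(u)-H(u(\x),\cdot)$.

\textbf{Step 1} (decomposition into scales). Let $\omega_0$ be smooth, equal to $1$ on $B(0,1/2)$ and supported in $B(0,1)$. Put $\omega_n(t,x)=\omega_0(4^nt,2^nx)$ and
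\[
K_n=(\omega_n-\omega_{n+1})\Psi,\qquad\Gamma_n=(\partial_t-\bar a\Delta)\big((1-\omega_n)\Psi\big).
\]
These kernels are smooth in $(\bar a,\x)$ and supported in $B(0,2^{-n})$. The kernels $\Gamma_n$ and $4^nK_n$ are the integral-preserving parabolic rescalings of $\Gamma_0$ and $K_0$. Moreover $\int\Gamma_n=1$ and $(\partial_t-\bar a\Delta)K_n=\Gamma_{n+1}-\Gamma_n$. Define
\[
U_n(\x)=\int d\z\int_0^{u(\z)}dv\,f(v)\Gamma_n(a(v),\x-\z),\qquad H_n(v,\cdot)=\Gamma_n(a(v),\cdot)*H(v,\cdot),
\]
and write $\dot U_n=U_{n+1}-U_n$ and $\dot H_n=H_{n+1}-H_n$.

At every point with $t\notin\{0,T_h\}$ we have $U_n\to g(u)$ and $H_n\to H$, together with their spatial gradients. For $\nabla U_n$ this is seen from
\[
\nabla U_n(\x)=\int f(u(\z))\,\Gamma_n(a(u(\z)),\x-\z)\,\nabla u(\z)\,d\z .
\]
Let $|\partial|\leq2$ and $m=0,1$. The definition of $U_n$, and Lemma \ref{lem:model} together with $\int(\Gamma_{n+1}-\Gamma_n)=0$, give
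\begin{equation}\label{eq:triv}
|\partial U_n(\x)|\lesssim2^{n|\partial|}\fint_{B(\x,2^{-n})}\1_{|u|\geq1/2},\qquad|\partial_v^m\partial\dot H_n|\lesssim\kappa2^{n(|\partial|-\alpha)}\1_I(v).
\end{equation}
Similarly $|\partial H_0|\lesssim\kappa\1_I(v)$ if $|\partial|\geq1$. The bounds on $\dot H_n$ and $H_0$ hold within distance $2$ of the slab, which is where we use them.

\textbf{Step 2} (one scale). Let $\lambda=2^{-n}$ and
\[
\rr_n(\x)=\max_{|\partial|\leq2}\ \sup_{\x'\in B(\x,\lambda)}\lambda^{|\partial|}\big|\partial\dot U_n(\x')-\partial\dot H_n(u(\x),\x')\big| .
\]
We claim that
\begin{equation}\label{eq:rn}
\|\rr_n\|_1\lesssim S\lambda^2+\kappa\Lambda\lambda^{2\alpha}.
\end{equation}

Suppose first that $4\lambda^2<t<T_h-4\lambda^2$. The function
\[
\phi(\z,v)=\lambda^{|\partial|-2}f(v)\,\partial K_n(a(v),\x'-\z)
\]
belongs to $C\B_{2\lambda}(\x;\V)$ and is supported in the open slab. For this $\phi$, the left hand side of \eqref{eq:kin} is $\lambda^{|\partial|-2}\partial\dot U_n(\x')$. Since $(\partial_t-\bar a\Delta)Y^{\bar a}=\xi$ for positive times, we also have
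\[
\sigma(u(\x))\langle\xi,\phi(\cdot,u(\x))\rangle=\lambda^{|\partial|-2}\partial\dot H_n(u(\x),\x').
\]
Put $\mm=\1_I(u)|\nu|^2+\|\Err\|_{\V^*}$, so that $\|\mm\|_1\lesssim S$. Then \eqref{eq:kin} and \eqref{eq:rec2} yield
\begin{equation}\label{eq:point}
\rr_n(\x)\lesssim\fint_{B(\x,3\lambda)}\big(\lambda^2(\mm+\ee)+\kappa\lambda^\alpha d_\x\big).
\end{equation}
By Lemma \ref{lem:comp} and \eqref{eq:Lam}, the function $\x\mapsto\fint_{B(\x,3\lambda)}d_\x$ has $L^1$ norm $\lesssim\Lambda\lambda^\alpha$. So these $\x$ contribute as claimed in \eqref{eq:rn}.

If $t$ is within $4\lambda^2$ of $0$ or $T_h$, we use \eqref{eq:triv} instead. In the original variables these layers have thickness $\lesssim\tau_h\lambda^2$. By the last term in the definition of $S$, they contribute $\lesssim S\lambda^2+\kappa\lambda^{2+\alpha}$. For all other $\x$ we have $\rr_n(\x)=0$.

\textbf{Step 3} (proof of \eqref{eq:level1}). Now let $\lambda=\|\y\|\leq1$. We decompose
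\[
U=\big(U_0-H_0(u(\x),\cdot)\big)+\sum_{n\geq0}\big(\dot U_n-\dot H_n(u(\x),\cdot)\big)
\]
and estimate the Taylor remainder of each term. By Step 1, the first term contributes $\lesssim S\lambda^2$ in $L^1$.

If $2^{-n}\geq\lambda$, Taylor's formula bounds the remainder of the $n$-th term by $C\lambda^24^n\rr_n(\x)$. If $2^{-n}<\lambda$, we estimate its three parts separately. In the part evaluated at $\x+\y$ we replace $u(\x)$ by $u(\x+\y)$, using \eqref{eq:triv} and \eqref{eq:lip}. This bounds the remainder by a multiple of
\[
\rr_n(\x+\y)+\kappa2^{-n\alpha}|\delta_\y w(\x)|+(1+2^n\lambda)\rr_n(\x).
\]
We sum over $n$ using \eqref{eq:rn}, Lemma \ref{lem:comp} and $1<2\alpha<2$, and obtain
\[
\|R_\y[g]\|_1\lesssim S\lambda^2\log(2/\lambda)+\kappa\Lambda\lambda^{2\alpha}.
\]
This implies \eqref{eq:level1} for $\lambda\leq1$.

For $\lambda\geq1$ we estimate the terms in \eqref{eq:R} one by one. We use $|g(u)|\lesssim\1_{|u|\geq1/2}$, Lemma \ref{lem:model}, and
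\begin{equation}\label{eq:nuL1}
\|\1_I(u)\nu\|_1\leq E_h+|\{u\in I\}|\leq S .
\end{equation}

\textbf{Step 4} (proof of \eqref{eq:level2}). Take $f=\psi$. The first part of $X_h$ is controlled by \eqref{eq:level1}. For the second part, the case $\lambda=\|\y\|\geq1$ follows from \eqref{eq:nuL1}.

Let $\lambda\leq1$, and let $\z=(0,z)$ with $z$ of length $\lambda$ along a coordinate axis. The definition \eqref{eq:R} gives
\begin{align*}
\delta_\y(f(u)\nu)(\x)\cdot z&=R_{\y+\z}[g](\x)-R_\y[g](\x)-R_\z[g](\x+\y)\\
&\quad+\delta_\z\big(H(u(\x),\cdot)-H(u(\x+\y),\cdot)\big)(\x+\y).
\end{align*}
By Lemma \ref{lem:model} and \eqref{eq:lip}, the last term is $\lesssim\kappa\lambda^\alpha|\delta_\y w(\x)|$. Hence $\lambda\|\delta_\y(f(u)\nu)\|_1\lesssim(S+\kappa\Lambda)\lambda^{2\alpha}$.

\textbf{Step 5} (proof of \eqref{eq:level3}). Again take $f=\psi$, and let $\lambda=2^{-n}$. We have $d_\x\lesssim1+\lambda^2\1_I(u)|\nu|^2$. So where \eqref{eq:point} holds, it combines with \eqref{eq:triv} to give
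\[
\lambda^{|\partial|}|\partial\dot U_n(\x)|\lesssim\kappa\lambda^\alpha+\min\Big\{1,\ \lambda^2\fint_{B(\x,3\lambda)}(\mm+\ee)\Big\}.
\]
On the two layers, which have measure $\lesssim\lambda^2$, the left hand side is $\lesssim1$. Elsewhere it vanishes. Using $\min\{1,c\}^q\leq c$, and writing $L=(1+S+\kappa\Lambda)^{1/q}$, we deduce
\[
\lambda^{|\partial|}\|\partial\dot U_n\|_q\lesssim\kappa\lambda^\alpha+L\lambda^{2/q}.
\]
Therefore
\[
\|\delta_\y g(u)\|_q\lesssim\|\y\|+\sum_{n\geq0}\min\{1,2^n\|\y\|\}\big(\kappa2^{-n\alpha}+L2^{-2n/q}\big),
\]
where the first term accounts for $U_0$. Since $\alpha<1$ and $2/q<1$, this is \eqref{eq:level3}.\qed

\section{Contributions of the renormalized kinetic measure}\label{sec:energy}

We return to the original variables.

\begin{proof}[Proof of Proposition \ref{prop:energy}]
Let $f\in C^2(\R)$ and $\Phi(v)=\int_0^vf$. Multiply \eqref{eq:spm} by $f(u)$ and use \eqref{eq:diag}. For $t\leq T$ this gives
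\begin{equation}\label{eq:en}
\int_{\T^d}\Phi(u(t,\cdot))+\int_0^t\!\!\int_{\T^d}(f'a)(u)|\nu|^2=\int_{\T^d}\Phi(u_0)+\int_0^t\!\!\int_{\T^d}\big(P[f]+\Err[f]\big).
\end{equation}
We use two choices of $f$:
\[
f_+(v)=G(v/h),\qquad f_-(v)=G(|v|/h)-G(4),
\]
the second only if $u>0$. They have the following properties.
\begin{itemize}
\item $f_+$ vanishes for $|v|\leq h/4$, and its primitive satisfies $0\leq\Phi(v)\lesssim|v|$.
\item $f_-$ vanishes for $|v|\geq4h$, and its primitive satisfies $|\Phi|\lesssim h$.
\item Both satisfy $|f|+|vf'|+|v^2f''|\lesssim1$, and $f'(u)\geq h^{-1}\1_{hI}(u)$.
\end{itemize}
By the last property, the second term of \eqref{eq:en} is nonnegative, and for $t=T$ it is $\gtrsim(h/\tau_h)E_h$.

\textbf{Step 1} (large levels). For $h\geq h_*$, the function $f_+$ vanishes near $\supp\sigma$, so $P[f_+]=\Err[f_+]=0$. Then \eqref{eq:en} gives $E_h\lesssim\tau_h/h$. For $h=h_*$ we have $|v|\lesssim1+\Phi(v)$, so \eqref{eq:en} also bounds $\sup_t\|u(t,\cdot)\|_{L^1}$.

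\textbf{Step 2} (small levels). Let $h<h_*$ and $t=T$. Take $f=f_+$ if $\mu\geq M$, and $f=f_-$ if $M-1\leq\mu<M$. In both cases $|v|^{M-\mu}\lesssim h^{M-\mu}$ on $\supp f$, so $|\Err[f]|\lesssim h^{M-\mu}b$. In both cases the terms with $\Phi$ also contribute at most $Ch^{M-\mu}$.

Decompose $f=\sum_{h'}f\,\psi(\cdot/h')$. Only levels $h'<h_*$ contribute to $P[f]$. They satisfy $h'\geq h/4$ for $f_+$ and $h'\leq4h$ for $f_-$, and they are finitely many (for $f_-$ because $u$ has a positive minimum). The functions $f(h'\cdot)\psi$ are bounded in $\V$. Undoing the rescaling in \eqref{eq:rec1} therefore gives
\[
\frac h{\tau_h}E_h\lesssim h^{M-\mu}+\sum_{h'}\frac{h'}{\tau_{h'}}\kappa_{h'}\Lambda_{h'} .
\]
Since $h/\tau_h\sim\tau_0^{-1}h^{M-\mu}$, this becomes
\[
E_h\lesssim1+\sum_{h'}(h'/h)^{M-\mu}\kappa_{h'}\Lambda_{h'} .
\]
In both cases $(h'/h)^{M-\mu}\lesssim1$ for the levels that occur. Finally $\sum_{h'}\kappa_{h'}\lesssim\tau_0^{\alpha/2}$ by \eqref{eq:kappa} and $\theta>0$.
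\end{proof}

\section{Summation over velocities and proof of the main results}

Let $0<\lambda=\|\y\|\leq1$. Also let $\|f\|_\V\leq1$.

For $h>h_*$ we have $\ell_h^2\geq\tau_h$, and so $\|\y\|_h^2\leq\lambda^2/\tau_h$. Proposition \ref{prop:closed}, \eqref{eq:level1} and \eqref{eq:nuL1} give
\begin{equation}\label{eq:large}
\|R_\y[\I_hf]\|_1\lesssim\tau_h^{1-\alpha}\lambda^{2\alpha},\qquad\|\1_{hI}(u)\nu\|_1\lesssim\tau_h/\ell_h\leq\tau_h^{1/2}.
\end{equation}
Both bounds are summable over $h>h_*$.

For $h\leq h_*$ we have $S_h\lesssim1$ and $\kappa_h\Lambda_h\lesssim h^\theta$. Since $\tau_h,\ell_h^2\gtrsim h^\mu$, we also have
\[
\|\y\|_h\lesssim\lambda_h:=\lambda h^{-\mu/2}.
\]
For $p,\gamma>0$, splitting the sums at $h=\lambda^{2/\mu}$ shows that
\begin{align}
\sum_{h\leq h_*}h^p\min\{1,\lambda_h^\gamma\}&\lesssim\lambda^{\min\{\gamma,2p/\mu\}}\qquad\text{if }\gamma\neq2p/\mu,\label{eq:sum1}\\
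\sum_{h\leq h_*}h^p\min\{1,h^\theta\lambda_h^\gamma\}&\lesssim\lambda^{\min\{\gamma,2p/\mu\}},\label{eq:sum2}\\
\sum_{h\colon\lambda_h>1}h^p\lambda_h^\gamma&\lesssim\lambda^{2p/\mu}\qquad\qquad\ \ \text{if }\gamma<2p/\mu.\label{eq:sum3}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Let $q>2$ with $q\neq\mu$. For $h\leq h_*$, \eqref{eq:level3} and $|g_h|\lesssim h$ give
\[
\|\delta_\y g_h(u)\|_q\lesssim h\min\{1,h^\theta\lambda_h^\alpha\}+h\min\{1,\lambda_h^{2/q}\}.
\]
By \eqref{eq:sum1} and \eqref{eq:sum2},
\[
\sum_{h\leq h_*}\|\delta_\y g_h(u)\|_q\lesssim\lambda^{\min\{\alpha,2/\mu,2/q\}}.
\]
The same holds for $q\leq2$, by H\"older's inequality from an exponent in $(2,2/\alpha)\setminus\{\mu\}$.

If $|u_0|\leq C_0$, then $|u|\leq C_0$ by the maximum principle, because the right hand side of \eqref{eq:spm} vanishes for $|u|\geq C_0$. Then no level $h>h_*$ contributes to $u=\sum_hg_h(u)$, and the second claim follows.

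In general, \eqref{eq:large} gives $\sum_{h>h_*}\|\delta_\y g_h(u)\|_1\lesssim\lambda$. This proves the first claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mod}]
Write $F-F(0)=\sum_hF_h$, where
\[
F_h=\min\{h,1\}^{p-1}\I_hf_h,\qquad f_h(v)=\min\{h,1\}^{1-p}F'(hv)\psi(v).
\]
Then $\|f_h\|_\V\lesssim1$, and $R_\y[F]=\sum_hR_\y[F_h]$ because $F'(0)=0$. By \eqref{eq:large}, the levels $h>h_*$ contribute $\lesssim\lambda^{2\alpha}$.

For $h\leq h_*$, \eqref{eq:level1} gives
\[
\|R_\y[F_h]\|_1\lesssim\begin{cases}h^p\big(h^\theta\lambda_h^{2\alpha}+\lambda_h^{1+\alpha}\big)&\lambda_h\leq1,\\ h^p\lambda_h&\lambda_h>1.\end{cases}
\]
The levels with $\lambda_h\leq1$ contribute $\lesssim\lambda^{\min\{2\alpha,2p/\mu\}}$. This follows from \eqref{eq:sum2}, and from \eqref{eq:sum1} with some $\gamma\in(2\alpha,1+\alpha)\setminus\{2p/\mu\}$. If $p>\mu/2$, the remaining levels are summed by \eqref{eq:sum3} with $\gamma=1$.

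Now let $\alpha\mu/2<p<\mu/2$, and delete the gradient term. For $h>h_*$ this costs $\lesssim\lambda$ in total, by \eqref{eq:large}. For $h\leq h_*$ with $\lambda_h\leq1$ it costs $\|F_h'(u)\nu\|_1|y|\lesssim h^p\lambda_h$, by \eqref{eq:nuL1}, and these terms sum to $\lesssim\lambda^{2p/\mu}$ by \eqref{eq:sum1}. For $\lambda_h>1$ we estimate the two remaining terms separately, using $|F_h|\lesssim h^p$ and Lemma \ref{lem:model}. This gives $h^p\lambda_h^\alpha$, which is summed by \eqref{eq:sum3}.
\end{proof}

\section{Optimality}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Let $k\in2\pi\mathbb N$ tend to infinity. Put $c(x)=\cos(kx_1)$, and let $\y$ be the shift by $\pi/k$ in $x_1$. Then $\delta_\y c=-2c$ and $\|\y\|\sim1/k$.

For $h\in(0,1]$ to be chosen, take $a$ from Example \ref{ex:pm}, and $\sigma(v)=h^N\varsigma(v/h)$ with a fixed $\varsigma\in C_c^\infty((1/2,4))$. Assumption \ref{ass:non} holds uniformly in $h$. All solutions below take values in $[h,3h]$, where $\nabla\cdot(a(u)\nabla u)=\Delta u^M$.

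\textbf{Case (i).} Let $h=k^{-2/\mu}$, $\xi=0$, $C_Z=C_W=0$, and $\varsigma(v)=v$ on $[1,3]$. Since $a$ is injective on $[h/2,4h]$, we may define
\[
C^{a(v)}=-k^2h^{2-2N}\,\frac{v^M-2h^M}{v}\qquad(h/2\leq v\leq4h)
\]
and extend it continuously. Then $b\lesssim h^{\mu-M}k^2h^M=1$. On $[h,3h]$ the right hand side of \eqref{eq:spm} is $k^2(u^M-2h^M)$. Hence $u=h(2+c)^{1/M}$ is a stationary solution, and
\[
\|\delta_\y u\|_{L^q(D_\y)}\sim h\sim\|\y\|^{2/\mu}.
\]
If $F(v)=v^p$ for small $v>0$, then $R_\y[F]$ is $h^p$ times a fixed continuous periodic function of $kx_1$. That function does not vanish at $0$, with or without the gradient term. So the exponent $2p/\mu$ is attained.

\textbf{Case (ii).} Let $\xi=k^{2-\alpha}c$, and $\varsigma=1$ on $[1,3]$. With $\Theta=1-e^{-\bar ak^2t_+}$ we have $Y^{\bar a}=k^{-\alpha}\bar a^{-1}\Theta c$. Choose
\[
C^{\bar a}=\frac{k^{2-2\alpha}}{2\bar a},\qquad C_Z^{\bar a}=\Theta C^{\bar a},\qquad C_W^{\bar a}=\Theta^2C^{\bar a}/\bar a .
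\]
Then
\[
Z^{\bar a}_\x=C_Z^{\bar a}\cos(2k\,\cdot)-Y^{\bar a}(\x)\xi,\qquad W^{\bar a}=-C_W^{\bar a}\cos(2k\,\cdot).
\]
The functions $\Theta$ and $\bar a\partial_{\bar a}\Theta$ are bounded, with Lipschitz constant $\lesssim k^2$ in time. A bounded function of time multiplied by $\cos(kx_1)$ or $\cos(2kx_1)$, tested against $\B_\lambda(\x)$, is $\lesssim\min\{1,(k\lambda)^{-2}\}$. These facts give \eqref{eq:model} with $\eps=0$.

Suppose that $\beta:=h^{N-M}k^{-\alpha}\leq1$. Both differences of counterterms in \eqref{eq:b} are at most $C^{\bar a}e^{-\bar ak^2t}$. Therefore $\int_0^Tb\lesssim h^{\mu-M+1}\beta^2\leq1$.

The function $u=h(2+\beta c)^{1/M}$ is a stationary solution, because $\sigma'(u)=0$ and $-\Delta u^M=h^N\xi$. It satisfies $|\delta_\y u|\sim h\beta|c|$. The choice $h=1$ gives $\gamma=\alpha$. If $N<M$, the choice $h=k^{-\alpha/(M-N)}$ gives $\beta=1$ and $\gamma=\alpha/(M-N)$.

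For $h=1$ we have $\nu=e^{-a(u)k^2t}\nabla u$, so for $F(v)=v$
\[
R_\y[F]=\delta_\y u-\frac{\delta_\y u^M}{a(u)}+O\big(k^{-\alpha}e^{-k^2t}\big).
\]
The difference of the first two terms has modulus $\sim k^{-2\alpha}c^2$, and the error has $L^1$ norm $\lesssim k^{-\alpha-2}$. So the exponent $2\alpha$ is attained.

\textbf{Case (iii).} Let $\sigma=0$, $\xi=0$ and $u_0=h(2+c)$. Then $h\leq u\leq3h$ by the maximum principle. The integral $\int_{\T^d}uc$ starts at $h/2$, and its time derivative is at most $k^2(3h)^M$ in modulus. It therefore stays above $h/4$ up to a time $t_0\sim h^{1-M}k^{-2}$. Since $\int\delta_\y u\,c=-2\int uc$, we get
\[
\|\delta_\y u\|_{L^q(D_\y)}\gtrsim h\min\{t_0,T\}^{1/q}.
\]
The choice $h=1$ gives $\gamma=2/q$, and $h=k^{-2/(M-1)}$ gives $\gamma=2/(M-1)$.
\end{proof}

\appendix
\section{Time increments of the linear solution}

The bound on $Y^{\bar a}$ in \eqref{eq:model} improves in time when $\bar a$ is small.

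\begin{lemma}\label{lem:Y}
For $\x,\x+\y\in[-2,T+2]\times\R^d$, $\bar a\in a(\supp\sigma)$ and $m=0,1$,
\[
|\partial_{\bar a}^m\delta_\y Y^{\bar a}(\x)|\lesssim\bar a^{-1-\eps-m}\big(|y|^2+\bar a|s|\big)^{\alpha/2}.
\]
\end{lemma}

\begin{proof}
Spatial increments are covered by \eqref{eq:model}. Consider two times $t_1<t_2$. As $Y=Y^{\bar a}$ vanishes for $t\leq0$, we may assume $t_1\geq0$. Put $\varrho^2=\bar a(t_2-t_1)$. If $\bar a\geq1/(T+3)$, then \eqref{eq:model} suffices. Otherwise $\varrho<1$ and $t_1+\varrho^2<t_2$. By \eqref{eq:model} it is then enough to compare the times $t_1+\varrho^2$ and $t_2$.

Let $\varphi\in C\B_\varrho(0)$ have integral one and be supported in positive times, and set $Y_\varrho=\varphi*Y$. For times in $[t_1+\varrho^2,t_2]$, \eqref{eq:model} gives
\[
|\partial_{\bar a}^m(Y-Y_\varrho)|+\varrho^2|\Delta\partial_{\bar a}^mY_\varrho|\lesssim\bar a^{-1-\eps-m}\varrho^\alpha,\qquad|\varphi*\xi|\lesssim\varrho^{\alpha-2}.
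\]
For these times we also have
\[
\partial_tY_\varrho=\bar a\Delta Y_\varrho+\varphi*\xi,\qquad\partial_t\partial_{\bar a}Y_\varrho=\bar a\Delta\partial_{\bar a}Y_\varrho+\Delta Y_\varrho .
\]
Hence $|\partial_t\partial_{\bar a}^mY_\varrho|\lesssim\bar a^{-\eps-m}\varrho^{\alpha-2}$. Integrating over a time interval of length at most $\varrho^2/\bar a$ proves the claim.
\end{proof}

\end{document}
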